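\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{ttt}{}[section]
\newtheorem{defi}[ttt]{Definition}
\newtheorem{nota}[ttt]{Notation}
\newtheorem{remark}[ttt]{Remark}
\newtheorem{ex}[ttt]{Example}
\theoremstyle{plain}
\newtheorem{lem}[ttt]{Lemma}
\newtheorem{prop}[ttt]{Proposition}
\newtheorem{coro}[ttt]{Corollary}
\newtheorem{theo}[ttt]{Theorem}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cores}{cores}
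\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bP}{\mathbf P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\sEnd}{\mathcal E\!\mathit{nd}}
\newcommand{\sHom}{\mathcal H\!\mathit{om}}
\newcommand{\oS}{\overline S}

\title{On the index of the order three Brauer classes\\ for cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a smooth cubic surface over an arbitrary field $k$. We decide which order three classes in $H^1(k,\Pic\oS)$ come from $\Br(S)$, and we compute the index of every lift. An Azumaya algebra of degree three exists exactly when $S$ has a point over one of three cubic fields attached to the class. For everywhere locally soluble surfaces over global fields, we write it down by a closed formula, with no extension of the base field. If no such algebra exists, the least index over a global field is nine. This happens over $\bbQ$, and a question of Uematsu has a negative answer. On all other del Pezzo surfaces, a class of odd prime order $p$ is represented by an algebra of degree $p$.
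\end{abstract}

\section{Introduction}

\begin{ttt}
Since the work of Yu.\,I.~Manin \cite{Ma}, failures of the Hasse principle and of weak approximation on a cubic surface $S$ are studied by evaluating Azumaya algebras at local points. The group $\Br(S)/\Br(k)$ embeds into $H^1(k,\Pic\oS)$, which depends only on the Galois action on the 27 lines. By Sir Peter Swinnerton-Dyer \cite{SD}, the latter group is $0$, $\bbZ/2$, $(\bbZ/2)^2$, $\bbZ/3$, or $(\bbZ/3)^2$. It remains to pass from a cohomology class to an algebra, preferably one of small degree.
\end{ttt}

\begin{ttt}
A.-S.~Elsenhans and J.~Jahnel treated the classes of order two in \cite{EJ1} and those of order three in \cite{EJ2}. Working over $\bbQ$, they proved that each class of order three is attached to a Galois invariant triplet of pairs of Steiner trihedra. They compute a representing function from a twisted cubic curve on $S$. The result is a cyclic algebra, in general over a quadratic extension of $\bbQ$. The construction presupposes that the curve can be found over the splitting field.

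The other results that we know of concern special equations. Diagonal surfaces were analysed by Colliot-Th\'el\`ene, Kanevsky, and Sansuc \cite{CKS}. Kresch and Tschinkel \cite[Appendix]{KT} obtained cyclic algebras on them, over $\bbQ(\zeta_3)$, by solving a norm equation. Generators for certain subfamilies appear in \cite{Ma,CW,Ue}. Uematsu \cite{Ue} discovered that, for the generic diagonal surface, the class does not come from $\Br(S)$ at all. Gvirtz-Chen and Skorobogatov \cite{GS} identified the obstruction with a cup product for sufficiently general surfaces $F(x,y)=G(z,w)$. Uematsu left open whether, over a field of cohomological dimension at most two, the generator on a diagonal surface can be written as a single symbol \cite[Remark~5.4]{Ue}.
\end{ttt}

\begin{ttt}
We treat all smooth cubic surfaces over all fields. A class $c$ of order three determines a triplet, up to cyclic permutation. The triplet yields three separable cubic extensions $L_1,L_2,L_3$ of $k$ and a Cayley-Salmon equation $X_0X_1X_2=u\,Y_0Y_1Y_2$. Out of these, we form a symbol
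$$\theta=\chi_1\cup\chi_2\cup(u)\in H^3(k,\mu_3)\,,$$
in which $\chi_\nu$ is the class of $L_\nu$. See \ref{defclass} and \ref{deftheta} for the definitions. In characteristic three, $\theta$ is to be read as zero. It also vanishes over every local or global field.
\end{ttt}

\begin{theo}\label{main}
Let $S$ be a smooth cubic surface over a field $k$ and let $c\in H^1(k,\Pic\oS)$ be of order three.
\begin{itemize}
\item[\rm a)] The class $c$ lifts to $\Br(S)$ if and only if $\theta$ maps to zero in $H^3(k,k_s^*)$. It lifts to an element of order three if and only if $\theta=0$.
\item[\rm b)] Every lift $\alpha\in\Br(S)$ becomes constant over each $L_\nu$. Let $n_\nu$ be the greatest common divisor of the indices of the classes in $\Br(L_\nu)$ that pull back to $\alpha_{L_\nu}$. Then
$$\ind\alpha=3\cdot\gcd(n_1,n_2,n_3)\,.$$
\item[\rm c)] The class $c$ is represented by an Azumaya algebra of degree three if and only if $S(L_\nu)\neq\emptyset$ for some $\nu$. Otherwise, nine divides the index of every lift, and if $\theta=0$ then some lift has order three and index exactly nine.
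\item[\rm d)] Suppose that $S(k)\neq\emptyset$, or that $k$ is a global field and $S$ is everywhere locally soluble. Then an algebra of degree three representing $c$ is given, over $k$ itself, by a universal formula in the six forms $X_i,Y_j$ {\rm (Theorem~\ref{formula})}.
\end{itemize}
\end{theo}

\begin{ttt}
One might have hoped that degree three always suffices. It does not. On the surface
$$x^3+19y^3+91z^3+10374w^3=0\,,$$
every non-constant Brauer class has index divisible by nine, over $\bbQ$ as well as over $\bbQ(\zeta_3)$ (Example~\ref{nine}). This answers Uematsu's question in the negative.

The hypothesis $\theta=0$ in c) cannot be removed. Without it, there is no bound, not even for the least order of a lift (Example~\ref{unbounded}). For $\theta\neq0$, part b) still gives the index of each individual lift, but we do not give a closed formula for the minimum.
\end{ttt}

\begin{ttt}
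In the last section, we show that these phenomena are peculiar to cubic surfaces. On a del Pezzo surface of degree one or two, every class of odd prime order $p$ is represented by an Azumaya algebra of degree $p$. In degree at least four, there are no such classes \cite{Co}.
\end{ttt}

\begin{remark}[On the method]
We write the 27 lines as differences of rational divisor classes that come in sets of three. Up to a shift, these sets form one of the three-block exceptional collections of Karpov and Nogin \cite{KN}. Descent of such collections was studied by Auel and Bernardara \cite{AB}. Ours is Galois invariant only after twisting by $c$, and for this reason it controls the index. Bounding an index by Euler characteristics is familiar from index reduction formulas, cf.~\cite{SV}. The four-term sequence in the proof of Proposition~\ref{symbol} is an analogue, for an arbitrary pair of Steiner trihedra, of the one used in \cite{GS}.
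\end{remark}

\section{The Brauer group -- Generalities}

\begin{nota}
In this section, $S$ is a del Pezzo surface of degree $d\leq3$ over $k$. Let $k_s$ be a separable closure, $\Gamma=\Gal(k_s/k)$, $\oS=S_{k_s}$, and $P=\Pic\oS$. The surface $\oS$ is a blow-up of $\bP^2$ in $9-d$ rational points \cite{Cb}. Hence $\Br(\oS)=0$, and $P$ has the usual basis $h,a_1,\ldots,a_{9-d}$. Put $H=-K_S=3h-\sum a_i$.

The lattice $Q=H^\perp$ is the root lattice $E_{9-d}$, and $\Gamma$ acts through its Weyl group $W$. We write $x\mapsto\bar x$ for the orthogonal projection $P_\bbQ\to Q_\bbQ$. As $P$ is unimodular, it maps $P$ onto the dual lattice $Q^*$.
\end{nota}

\begin{ttt}\label{general}
We recall some standard facts, cf.~\cite{CS,CSk}. We work in the derived category of discrete $\Gamma$-modules. The complex $C=\tau_{\leq1}R\Gamma(\oS,\mathbb G_m)$ satisfies $H^2(L,C)=\Br(S_L)$ for every finite separable $L/k$. There is an exact triangle
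\begin{equation}\label{triangle}
P\stackrel{e}{\longrightarrow}k_s^*[2]\longrightarrow C[2]\longrightarrow P[1]\,,
\end{equation}
in which $e$ is, up to sign, the class of
\begin{equation}\label{twoext}
1\to k_s^*\to k_s(S)^*\to\Div\oS\to P\to0\,.
\end{equation}
It gives the exact sequence
$$\Pic S\to P^\Gamma\stackrel{e}{\to}\Br(k)\to\Br(S)\to H^1(k,P)\stackrel{e}{\to}H^3(k,k_s^*)\,.$$
The class $e$ vanishes when $S(k)\neq\emptyset$. By restriction and corestriction, one always has $d\cdot e=0$.

If $\calA$ is an Azumaya algebra on $S$ then $\calA_{k_s}\cong\sEnd(\calE)$ for a vector bundle $\calE$. Put $\mu=c_1(\calE)/\rk\calE\in P_\bbQ$. Then $\sigma\calE\cong\calE\otimes\calO(\sigma\mu-\mu)$, and the image of $\calA$ in $H^1(k,P)$ is the class of $\sigma\mapsto\sigma\mu-\mu$. This fixes our sign convention. Signs are otherwise immaterial, since one may pass to the opposite algebra.
\end{ttt}

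\begin{ttt}\label{lattice}
The \emph{index} of $\alpha\in\Br(S)$ is that of its image in $\Br(k(S))$. Let $\calA$ represent $\alpha$ and let $\calV$ be a reflexive $\calA$-lattice in a simple module over the generic fibre. As $S$ is a regular surface, $\calV$ is locally free. Its rank is $\deg\calA\cdot\ind\alpha$, and $\sEnd_\calA(\calV)^{\rm op}$ is an Azumaya algebra of degree $\ind\alpha$ in the class $\alpha$. So the index is the least degree of an Azumaya algebra representing $\alpha$.

We will also use that a cubic hypersurface with a point over a quadratic extension has a rational point. For this, join the point to its conjugate.
\end{ttt}

\begin{lem}\label{exist}
Let $I$ be a finite $\Gamma$-set with \'etale algebra $L$. Let $R=\bbZ[I]^0$ be the kernel of the degree map $\bbZ[I]\to\bbZ$ and $\gamma\in H^1(k,R)$ the class of this extension. Let $\iota\colon R\to P$ be equivariant. Suppose that $B\in\Br(L)=\Ext^2_\Gamma(\bbZ[I],k_s^*)$ restricts to $\pm e\circ\iota$ on $R$. Then $\iota\gamma\in H^1(k,P)$ has a lift $\alpha\in\Br(S)$ with $\alpha_L=\pm B$.
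\end{lem}

\begin{proof}
The pair $(\iota,\pm B)$ extends to a morphism from the triangle $R\to\bbZ[I]\to\bbZ\to R[1]$ to the triangle (\ref{triangle}). Its third component $\bbZ\to C[2]$ is, up to sign, the class required.
\end{proof}

\begin{ttt}
The affine Weyl group $Q\rtimes W$ acts on $Q_\bbR$, see \cite[V.3 and VI.2]{Bo}. A point $v$ is a \emph{vertex} of an alcove if and only if the roots having an integral product with $v$ span $Q_\bbR$. The orbits of vertices correspond to the nodes of the extended Dynkin diagram. Deleting the node gives the type of the system formed by these roots. If the node has mark $n$ then $nv\in Q^*$. Here, the marks are the coefficients of the highest root, and $1$ for the additional node.
\end{ttt}

\begin{lem}\label{vertex}
Every $c\in H^1(k,P)$ is represented by a cocycle $\sigma\mapsto\sigma v-v\in Q$, for $v$ a vertex. The order of $c$ divides the mark of $v$.
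\end{lem}

\begin{proof}
As $H^1(k,P_\bbQ)=0$, the class is given by $\sigma\mapsto\sigma x-x=\sigma\bar x-\bar x\in Q$ for some $x\in P_\bbQ$. The maps $y\mapsto\sigma y-(\sigma\bar x-\bar x)$ belong to $Q\rtimes W$ and fix $\bar x$. Hence they fix the closure of the facet of $\bar x$ pointwise. For a vertex $v$ of this facet, we get $\sigma v-v=\sigma\bar x-\bar x$. If $n$ is the mark then $nv$ is the projection of an element of $P$, whence $nc=0$.
\end{proof}

\section{Steiner trihedra and three cubic fields}

Until the end of section~\ref{comp}, $S$ is a smooth cubic surface.

\paragraph{\em The frame of a triplet.}

\begin{ttt}\label{frame}
We identify a pair of Steiner trihedra with the set of its nine lines. As in \cite{EJ2}, a \emph{triplet} is an ordered partition $\calT=(T_1,T_2,T_3)$ of the 27 lines into three such sets. The group $W$ permutes the 240 triplets transitively, with stabilizers of order $216$ \cite[section~3]{EJ2}.

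Put $\omega=\frac13(H-a_1-a_2-a_3)$ and $\Lambda=\omega+P$. Consider the subsets
\begin{align*}
I_1&=\omega+\{a_1,\ a_2,\ a_3\}\,,\\
I_2&=\omega+\{h-a_4,\ h-a_5,\ h-a_6\}\,,\\
I_3&=\omega+\{h,\ 2h-a_4-a_5-a_6,\ H\}
\end{align*}
of $\Lambda$, and extend the notation to $\nu\in\bbZ$ by $I_{\nu+3}=I_\nu+H$. The differences of the elements of $I_\nu$ span a root lattice $R_\nu\cong\bbZ[I_\nu]^0$ of type $A_2$. The lattices $R_1,R_2,R_3$ are mutually orthogonal. One checks directly that
\begin{equation}\label{sums}
\sum_{m\in I_\nu}m=\nu H\,,\qquad\text{and}\qquad m\cdot H=\nu,\quad\bar m\in\tfrac13R_\nu,\quad\bar m^2=-\tfrac23\quad\text{for }m\in I_\nu\,.
\end{equation}
Further, the sets $T_\nu=\{n-m\mid m\in I_\nu,\ n\in I_{\nu+1}\}$ form a triplet. In Schl\"afli's notation,
$$T_1=\{c_{ij}\mid i\leq3<j\},\quad T_2=\{a_i,b_i,c_{ij}\mid i,j\geq4\},\quad T_3=\{a_i,b_i,c_{ij}\mid i,j\leq3\}\,.$$
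The Weyl group of $R_1\oplus R_2\oplus R_3$ is $\Sym(I_1)\times\Sym(I_2)\times\Sym(I_3)$. Being of order $216$, it is the full stabilizer of this triplet. Thus, transport by $W$ attaches well-defined sets $I_\nu\subset\Lambda$ to every triplet. We call them its \emph{frame}.

The triplet $(T_2,T_3,T_1)$ has the frame $(I_{\nu+1}-\frac13H)_\nu$. Indeed, by (\ref{sums}), some isometry of $P_\bbQ$ fixes $H$ and sends each $I_\nu$ to $I_{\nu+1}-\frac13H$. It permutes the lines and so lies in $W$.
\end{ttt}

\begin{lem}\label{intrinsic}
One has $I_\nu=\{m\in\Lambda\mid m\cdot H=\nu,\ \bar m^2=-\frac23\}$ and $\Lambda\cap\bbQ H=\emptyset$.
\end{lem}

\begin{proof}
Use the positive definite form $\langle x,y\rangle=-x\cdot y$ on $Q_\bbQ$. The minimum of $Q^*=E_6^*$ is $\frac43$. Hence $\bar n\notin Q^*$ for $n\in I_1$, which gives the second assertion.

Let $m\in\Lambda$ satisfy $\langle\bar m,\bar m\rangle=\frac23$. Suppose that $\bar m$ is none of the nine vectors $\bar n$, for $n\in I_1\cup I_2\cup I_3$. As $\bar m-\bar n\in Q^*$, we find $\langle\bar m,\bar n\rangle\leq0$ for all of them. But these vectors span $Q_\bbQ$ and have sum zero. So $\bar m=0$, which is absurd. Therefore $m\in n+\bbZ H$ for some such $n$.
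\end{proof}

\paragraph{\em The class map.}

\begin{defi}\label{defclass}
Let $\calT$ be a Galois invariant triplet. Then $\Gamma$ acts on each $I_\nu$. We denote the corresponding cubic \'etale algebra by $L_\nu$. We let $\cl(\calT)\in H^1(k,P)$ be the class of $\sigma\mapsto\sigma m-m$, for any $m\in\Lambda$. It is killed by three, as $3\Lambda\subset P$.
\end{defi}

\begin{ttt}
Up to sign, this is the class map of \cite{EJ2}. The existence statement in the next proposition is due to Elsenhans and Jahnel, who inspected the subgroups of $W$ by computer. We include a direct proof.
\end{ttt}

\begin{prop}\label{class}
\begin{itemize}
\item[\rm a)] One has $\cl(\calT)\neq0$ if and only if $L_1,L_2,L_3$ are fields. In this case, $P^\Gamma=\bbZ H$.
\item[\rm b)] Every $c\in H^1(k,P)$ of order three equals $\cl(\calT)$ for an invariant triplet $\calT$, which is unique up to cyclic permutation.
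\end{itemize}
\end{prop}

\begin{proof}
a) If $L_\nu$ is not a field then $\Gamma$ fixes an element of $I_\nu$, and the class vanishes. If all three are fields then $P_\bbQ^\Gamma=\bbQ H$. By Lemma~\ref{intrinsic}, $\Lambda$ has no fixed point, so the class is non-zero.

b) Represent $c$ by a vertex $v$, as in Lemma~\ref{vertex}. The marks of $E_6$ are $1,1,1,2,2,2,3$, so $v$ belongs to the only node of mark three. For $m\in I_1$, the point $\bar m$ has integral products with $R_1\oplus R_2\oplus R_3$ and is of order three modulo $Q^*$. Hence it is a vertex belonging to the same node. After moving the frame by an element of $W$, we have $v\in\bar m+Q$. Then $\Lambda$ is invariant, and so are the $I_\nu$, by Lemma~\ref{intrinsic}. Clearly, $c=\cl(\calT)$.

If also $c=\cl(\calT')$ then $\Lambda'=\Lambda+tH$ for some $t\in\bbQ$, by a). Intersecting with $H$ shows $3t\in\bbZ$. Lemma~\ref{intrinsic} yields $I'_\nu=I_{\nu-3t}+tH$, that is, $T'_\nu=T_{\nu-3t}$.
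\end{proof}

\section{Lifting to the Brauer group}

We fix an invariant triplet $\calT$ such that $c=\cl(\calT)\neq0$. We put $R=R_1$ and write $\iota\colon R\to P$ for the inclusion. In the notation of Lemma~\ref{exist}, $c=\iota\gamma$.

\paragraph{\em The symbol.}

\begin{ttt}
Let $I$ be a $\Gamma$-set of size three and $\varepsilon_I$ its sign character. Twists by quadratic characters are indicated by brackets. The module $U_I=\bbF_3[I]/\langle\sum_{m\in I}m\rangle$ is an extension
$$0\to\bbF_3(\varepsilon_I)\to U_I\to\bbF_3\to0\,.$$
Let $\chi_I\in H^1(k,\bbF_3(\varepsilon_I))$ be its class. The fibre over $1$ is $I$, so $\chi_I=0$ if and only if $I$ has a fixed point. For $I=I_\nu$, we write $\varepsilon_\nu$, $U_\nu$, and $\chi_\nu$. The map $\bbZ[I_1]\to U_1$ induces a surjection $q\colon R\to\bbF_3(\varepsilon_1)$.
\end{ttt}

\begin{defi}\label{deftheta}
Let $\Pi$ be the set of the six bijections $\pi\colon I_1\to I_2$. We order $I_1$ and $I_2$, so that $\sgn\pi$ makes sense. By (\ref{sums}), the three lines $\pi(m)-m$ have sum $H$ and thus span a tritangent plane. Each line of $T_1$ lies in one even and in one odd plane. Choose linear forms $X_\pi$ defining these planes, such that $\sigma X_\pi=X_{\sigma\pi}$. The rational function
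$$u=\prod_{\pi\in\Pi}X_\pi^{\sgn\pi}$$
on $\oS$ has divisor zero and is therefore constant. This is the Cayley-Salmon equation.

For $\varepsilon=\varepsilon_1\varepsilon_2$, we may view $u$ as an equivariant map $\bbZ(\varepsilon)\to k_s^*$. Let $\beta\colon\bbF_3(\varepsilon)\to\bbZ(\varepsilon)[1]$ be the Bockstein morphism and put
$$(u)=u\circ\beta\in\Ext^1_\Gamma(\bbF_3(\varepsilon),k_s^*)\,,\qquad\theta=(u)\circ\chi_2\circ\chi_1\in\Ext^3_\Gamma(\bbF_3,k_s^*)\,.$$
In characteristic different from three, $\Ext^i_\Gamma(\bbF_3(\varepsilon'),k_s^*)=H^i(k,\mu_3(\varepsilon'))$ for every quadratic character $\varepsilon'$. Up to sign, $(u)$ is then the Kummer class and $\theta$ is the cup product of the introduction. In characteristic three, $\mathrm{cd}_3\,\Gamma\leq1$, whence $\chi_1\cup\chi_2=0$ and $\theta=0$.
\end{defi}

\begin{prop}\label{symbol}
In $\Ext^2_\Gamma(R,k_s^*)$, one has $e\circ\iota=\pm(u)\circ\chi_2\circ q$.
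\end{prop}

\begin{proof}
\emph{First step.} The nine lines.

Write $[m,n]\in T_1$ for the line $n-m$, and let $P'\subset P$ be the span of $T_1$. It contains $R$. By (\ref{sums}), a divisor $\sum z_{mn}[m,n]$ is principal if and only if all row sums and column sums of $(z_{mn})$ vanish. Such matrices form a group of rank four, generated by differences of permutation matrices. Hence, we have an exact sequence
\begin{equation}\label{four}
0\to\bbZ(\varepsilon)\to\bbZ[\Pi]^0\to\bbZ[T_1]\to P'\to0
\end{equation}
of modules over $G=\Sym(I_1)\times\Sym(I_2)$, in which $1\mapsto\sum\sgn(\pi)\pi$. The rule $\pi-\pi'\mapsto X_\pi/X_{\pi'}$ maps it to (\ref{twoext}). Thus $e\circ\iota=\pm u\circ\eta$, where $\eta\in\Ext^2_G(R,\bbZ(\varepsilon))$ is the pull-back of (\ref{four}). As $3e=0$, only the $3$-primary part of $\eta$ matters.

\smallskip\noindent
\emph{Second step.} The ambient group.

For $i=0,1,2$, the groups $H^i(S_3,\bbZ(\sgn))$, localized at $3$, are $0$, $0$, and $\bbZ/3$. The last is generated by $\beta\chi_2$. Apply the Hochschild-Serre spectral sequence for the normal subgroup $\Sym(I_2)$ to the module $\Hom(R,\bbZ(\varepsilon))$. It identifies the $3$-primary part of $\Ext^2_G(R,\bbZ(\varepsilon))$ with $\Hom_{\Sym(I_1)}(R,\bbF_3(\varepsilon_1))=\bbF_3\,q$. So this part has order three and is generated by $\beta\circ\chi_2\circ q$.

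\smallskip\noindent
\emph{Third step.} Non-vanishing.

Identify $I_1$ and $I_2$ with $\bbZ/3$. Let $\tau$ fix $I_1$ and act on $I_2$ by $n\mapsto n+1$. The divisor $z=[1,0]-[0,0]$ represents a $\tau$-invariant root of $R$. Further, $\tau z-z$ is the image of $\pi-\pi'$, for $\pi$ the identity and $\pi'$ the transposition $(0\,1)$. Finally, $(1+\tau+\tau^2)(\pi-\pi')$ is the generator of $\bbZ(\varepsilon)$. So $\eta$ sends this root to a generator of $H^2(\langle\tau\rangle,\bbZ)=\bbZ/3$, and its $3$-primary part is non-zero.
\end{proof}

\begin{coro}\label{obstruction}
Up to sign, $e(c)\in H^3(k,k_s^*)$ is the image of $\theta$. If $c$ has a lift of order three then $\theta=0$.
\end{coro}

\begin{proof}
Let $\gamma'\colon\bbF_3\to R[1]$ be the class of $0\to R\to\bbZ[I_1]/\langle\sum m\rangle\to\bbF_3\to0$, and let $\mathrm{pr}\colon\bbZ\to\bbF_3$ be the projection. Then $\gamma=\gamma'\circ\mathrm{pr}$ and $q\gamma'=\chi_1$. Hence $e\iota\gamma'=\pm\theta$ and $e(c)=\pm\theta\circ\mathrm{pr}$.

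A lift $\bbZ\to C[2]$ of order three factors through $\mathrm{pr}$. Composing with $C[2]\to P[1]$, we find $\gamma''\colon\bbF_3\to P[1]$ such that $e\gamma''=0$ and $\gamma''\circ\mathrm{pr}=c$. The difference $\gamma''-\iota\gamma'$ therefore factors as $\bbF_3\to\bbZ[1]\to P[1]$. The second arrow is an element of $P^\Gamma=\bbZ H$, and $e(H)=0$. Consequently, $e\iota\gamma'=0$.
\end{proof}

\paragraph{\em Lifts of small index.}

\begin{prop}\label{three}
If $S(L_1)\neq\emptyset$ then $c$ has a lift that is split by $L_1$.
\end{prop}

\begin{proof}
By Lemma~\ref{exist} with $B=0$, it suffices to show that $e\iota=0$. As $3e=0$, we may make a quadratic extension and assume that $\Gamma$ acts on $I_1$ through a $3$-cycle $\tau$. Then $m\mapsto m-\tau m$ gives an exact sequence $0\to\bbZ\to\bbZ[I_1]\to R\to0$. By Hilbert's Theorem~90, the induced map $\Ext^2_\Gamma(R,k_s^*)\to\Br(L_1)$ is injective. It sends $e\iota$ to the value of $e_{L_1}$ at $m-\tau m$. But $e_{L_1}=0$.
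\end{proof}

\begin{lem}\label{slot}
Suppose that $\theta=0$ and put $x=(u)\circ\chi_2\in\Ext_\Gamma^2(\bbF_3(\varepsilon_1),k_s^*)$. Then there are a quadratic character $\varepsilon'$ and classes $\psi\in H^1(k,\bbF_3(\varepsilon'))$, $\xi\in\Ext^1_\Gamma(\bbF_3(\varepsilon_1\varepsilon'),k_s^*)$ such that
$$x=\xi\circ\psi\qquad\text{and}\qquad\chi_1\cup\psi=0\,.$$
\end{lem}

\begin{proof}
In characteristic three, take $\psi=\chi_2$. If $x=0$, take $\psi=0$. We exclude these cases.

\smallskip\noindent
\emph{First step.} A cubic form in ten variables.

Let $K$ be the field cut out by $\varepsilon_1$. The class $x_K\in\Br(K)[3]$ is non-zero and split by $L_2K$. So it is the class of a division algebra $\Delta$ of degree three. If $K=k$, put $J=\Delta$. Otherwise, conjugation sends $x_K$ to $-x_K$, whence $\cores_{K/k}\Delta=0$. Then $\Delta$ has a unitary involution \cite[Theorem~3.1]{KMRT}, and we let $J$ be the space of its symmetric elements. In both cases, $J\otimes_kK=\Delta$, and the elements of $J$ have their reduced characteristic polynomials in $k[T]$.

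Write $\bbF_3(\varepsilon_1)\cong\mu_3(\varepsilon'')$, and let $K'$ be the quadratic \'etale algebra of $\varepsilon''$, with conjugation $b\mapsto b'$. Over $K'$, the class $\chi_1$ is an anti-invariant Kummer class. Hence it is the class of $b/b'$ for some $b\in K'^*$. As $\chi_1\neq0$, we have $b\neq b'$. The cubic form
$$\Phi(j,t)=\frac{b'\Nrd(j+tb)-b\Nrd(j+tb')}{b'-b}$$
on $J\oplus k$ is defined over $k$, and $\Phi(j,0)=\Nrd(j)$.

\smallskip\noindent
\emph{Second step.} A zero of $\Phi$.

Let $k'$ be the field generated by $K$ and a homomorphic image of $K'$ in $k_s$. It is multiquadratic over $k$, so $\Delta_{k'}$ is a division algebra and $b/b'$ is not a cube in $k'$. The assumption gives $(b/b')\cup[\Delta_{k'}]=0$ in $H^3(k',\mu_3^{\otimes2})$. For an algebra of prime degree, this implies that $b/b'=\Nrd(z)$ for some $z\in\Delta_{k'}$, by a theorem of Merkurjev and Suslin \cite[Theorem~12.2]{MS}. Here $z\neq1$, and $j=(1-z)^{-1}(b'z-b)$ satisfies $j+b=z(j+b')$. Thus $\Phi(j,1)=0$.

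By \ref{lattice}, $\Phi$ has a non-trivial zero over $k$. As $\Nrd$ is anisotropic, we may take it to be $(j,1)$, now with $j\in J$.

\smallskip\noindent
\emph{Third step.} Conclusion.

The elements $j+b$ and $j+b'$ of $\Delta_{k'}$ are distinct. If one vanished then, by $\Phi(j,1)=0$, so would the other. Hence $b/b'=\Nrd\big((j+b)/(j+b')\big)$. Since this is not a cube, $F=k[j]$ is a cubic field. The field $Fk'$ splits $\Delta$, and $b/b'$ is a norm from it.

Let $\varepsilon'$ and $\psi$ be the sign character and the class of the set of embeddings of $F$. Let $k''/k'$ be cut out by $\varepsilon'$. Then $Fk''/k''$ is cyclic. So, over $k''$, we have $\chi_1\cup\psi=0$ and $x=\xi''\circ\psi$ for some $\xi''$. The degree $[k'':k]$ is a power of two. Therefore $\chi_1\cup\psi=0$ over $k$, and $\xi=[k'':k]^{-1}\cores\xi''$ works, by the projection formula.
\end{proof}

\begin{prop}\label{atmostnine}
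If $\theta=0$ then $c$ has a lift of order three whose index divides nine.
\end{prop}

\begin{proof}
View the class $\psi$ of Lemma~\ref{slot} as a morphism $\bbF_3(\varepsilon_1)\to\bbF_3(\varepsilon_1\varepsilon')[1]$. As $\chi_1\cup\psi=0$, it extends to $U_1$. Let $B\in\Br(L_1)$ be the composition
$$\bbZ[I_1]\longrightarrow U_1\longrightarrow\bbF_3(\varepsilon_1\varepsilon')[1]\stackrel{\xi}{\longrightarrow}k_s^*[2]\,.$$
Its restriction to $R$ is $x\circ q=\pm e\iota$. Lemma~\ref{exist} provides a lift $\alpha$ with $\alpha_{L_1}=\pm B$.

The corestriction of $B$ is its composition with $\bbZ\to\bbZ[I_1]$, $1\mapsto\sum m$. This is zero, by the definition of $U_1$. Hence $3\alpha=\cores\alpha_{L_1}=0$. Moreover, $B$ is the image of a class in $H^1(L_1,\bbF_3(\varepsilon_1\varepsilon'))$. This is a torsor with three elements and becomes trivial over an extension of degree one or three. So $\alpha$ is split by an extension of $k$ of degree dividing nine.
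\end{proof}

\section{The index}

\begin{theo}\label{index}
Let $\alpha\in\Br(S)$ be any lift of $c$. Then there are central division algebras $\Delta_\nu$ over $L_\nu$, of degrees $d_\nu$, with the following properties.
\begin{itemize}
\item[\rm a)] $\alpha_{L_\nu}=-[\Delta_\nu]$ in $\Br(S_{L_\nu})$.
\item[\rm b)] $\ind\alpha=3\gcd(d_1,d_2,d_3)$.
\item[\rm c)] If $3\nmid d_\nu$ then $S(L_\nu)\neq\emptyset$.
\end{itemize}
\end{theo}

\begin{proof}
\emph{First step.} The division algebras.

Let $\calA$ be an Azumaya algebra in the class $\alpha$ and write $\calA_{k_s}=\sEnd(\calE)$. By \ref{general} and Proposition~\ref{class}.a), we have $c_1(\calE)/\rk\calE\in\Lambda+tH$ for some $t\in\bbQ$. The locally free $\calA_{k_s}$-modules of rank $\rk\calE$ are the twists of $\calE$ by line bundles. Hence, for each $m\in\Lambda$, there is exactly one such module $\calE_m$ with $c_1(\calE_m)/\rk\calE=m+tH$, up to isomorphism. It follows that $\sigma\calE_m\cong\calE_{\sigma m}$ and $\sHom_\calA(\calE_m,\calE_{m'})\cong\calO(m'-m)$.

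Fix $m\in I_\nu$ and identify $L_\nu$ with its field of definition. The module $\calE_m$ is defined over a finite separable extension of $L_\nu$. By push-forward, we get an $\calA_{L_\nu}$-module $\calW_\nu$ that becomes a power $\calE_m^{\,d_\nu}$ over $k_s$. Choose $\calW_\nu$ with this property such that $d_\nu>0$ is minimal. Then $\Delta_\nu=\End_\calA(\calW_\nu)$ is central simple of degree $d_\nu$ and has no non-trivial idempotents. So it is a division algebra. The map $\calA\otimes\Delta_\nu\to\sEnd_\calO(\calW_\nu)$ is an isomorphism, as one sees over $k_s$. This proves a).

\smallskip\noindent
\emph{Second step.} Euler characteristics.

Put $r=\ind\alpha$ and let $\calV$ be as in \ref{lattice}. For $m\in\Lambda$, the sheaf $\calF_m=\sHom_\calA(\calE_m,\calV_{k_s})$ is a vector bundle of rank $r$. The function $f(m)=\chi(\oS,\calF_m)$ is Galois invariant. Hence it has a constant value $f_\nu$ on $I_\nu$.

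The space $H^i(S_{L_\nu},\sHom_\calA(\calW_\nu,\calV_{L_\nu}))$ is a right $\Delta_\nu$-module. So its dimension over $L_\nu$, which is $d_\nu\,h^i(\calF_m)$ for $m\in I_\nu$, is divisible by $d_\nu^2$. Consequently, $d_\nu\mid f_\nu$.

\smallskip\noindent
\emph{Third step.} Riemann-Roch.

We have $\calF_{m'}\cong\calF_m\otimes\calO(m-m')$. By the Riemann-Roch theorem, $f(m)=\frac r2m^2+l(m)$ for an affine-linear function $l$ on $P_\bbQ$. According to (\ref{sums}), the sum $\sum_{m\in I_\nu}l(m)$ is affine-linear in $\nu$, while $\sum_{m\in I_\nu}m^2=\nu^2-2$. Taking the second difference, we obtain
$$r=3\,(f_1-2f_2+f_3)\,.$$
Thus $3\gcd(d_1,d_2,d_3)$ divides $r$. Conversely, a) shows that $r\mid3d_\nu$ for each $\nu$. This proves b).

\smallskip\noindent
\emph{Fourth step.} A twisted cubic.

Let $\widetilde L$ be the Galois closure of $L_\nu$. Over $\widetilde L$, we have $\calW_\nu$ and a conjugate $\calW'_\nu$, belonging to distinct elements $m,m'\in I_\nu$. The determinant of $\sHom_\calA(\calW_\nu,\calW_\nu')$ is a line bundle on $S_{\widetilde L}$ of class $d_\nu^2(m'-m)$. So $e(m'-m)\in\Br(\widetilde L)$ is killed by $d_\nu^2$, as well as by three. If $3\nmid d_\nu$, it vanishes. Then $H+m'-m$ is the class of a line bundle on $S_{\widetilde L}$.

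As $m'-m$ and $h-H$ are roots, this class is $W$-conjugate to $h$. It therefore defines a birational morphism $S_{\widetilde L}\to\bP^2_{\widetilde L}$. By the Lang-Nishimura lemma, $S(\widetilde L)\neq\emptyset$. Since $[\widetilde L:L_\nu]\leq2$, assertion c) follows from \ref{lattice}.
\end{proof}

\begin{ttt}[Proof of Theorem~\ref{main}.a), b), and c)]
Part a) follows from Corollary~\ref{obstruction} and Proposition~\ref{atmostnine}. For b), note that $\ind\alpha\mid3n_\nu$ and $n_\nu\mid d_\nu$, and apply Theorem~\ref{index}.b).

If $S(L_\nu)\neq\emptyset$ then, after a cyclic permutation, Proposition~\ref{three} gives a lift of index three. If all three sets are empty then, for every lift, all $d_\nu$ are divisible by three, so that $9\mid\ind\alpha$. Together with \ref{lattice} and Proposition~\ref{atmostnine}, this proves c). \qed
\end{ttt}

\begin{coro}
Let $S$ be a smooth cubic surface over any field. Then $\Br(S)/\Br(k)=H^1(k,P)$, unless $H^1(k,P)\cong\bbZ/3$ and $\theta$ has non-zero image in $H^3(k,k_s^*)$. In that case, $\Br(S)/\Br(k)=0$.
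\end{coro}

\begin{proof}
Classes of order two lift, as $3e=0$. If $H^1(k,P)\cong(\bbZ/3)^2$ then $\Gamma$ acts through a group of order three \cite[section~5]{EJ2}. For each non-zero class, all lines are then defined over $L_1$, and Proposition~\ref{three} applies. The remaining case is Theorem~\ref{main}.a).
\end{proof}

\begin{remark}
Over a global field, the least index is three or nine, and local conditions decide between the two. Indeed, if $S_{L_\nu}$ is everywhere locally soluble then the class $e(m'-m)\in\Br(\widetilde L)$ of the fourth step is locally trivial and hence zero. The argument given there shows $S(L_\nu)\neq\emptyset$.
\end{remark}

\section{Computing the Brauer-Manin obstruction}\label{comp}

\paragraph{\em Normalizing the Cayley-Salmon equation.}

\begin{lem}\label{normal}
Suppose that $S(k)\neq\emptyset$, or that $k$ is a global field and $S$ is everywhere locally soluble. Then the forms $X_\pi$ of \ref{deftheta} may be chosen such that $u=1$.
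\end{lem}

\begin{proof}
We need $t_\pi\in k_s^*$ with $\sigma t_\pi=t_{\sigma\pi}$ and $\prod t_\pi^{\sgn\pi}=u$. Given a rational point outside the nine lines, let $t_\pi$ be the value of $X_\pi$ at a coordinate vector. For an arbitrary rational point, expand functions in two local parameters defined over $k$. The lexicographically first coefficient is an equivariant retraction $k_s(S)^*\to k_s^*$. Apply it to $X_\pi/\ell$, for a linear form $\ell\neq0$ over $k$.

In general, the solutions $(t_\pi)$ form a torsor under a torus. By the case just treated and corestriction, its class is killed by three. In the global case, it is everywhere locally trivial. To show that it is trivial, we may extend $k$ so that $\varepsilon_1$ and $\varepsilon_2$ become trivial. The equation then reads $N_{F/k}(t)/N_{F'/k}(t')=u$, where each of $F,F'$ is a cyclic cubic field or is split. If one is split, there is nothing to prove. If $F\cong F'$, use Hasse's norm theorem. Otherwise, use the Hasse principle for products of norms from two linearly disjoint Galois extensions \cite{PR}.
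\end{proof}

\paragraph{\em A closed formula.}

\begin{theo}\label{formula}
Let $c=\cl(\calT)\neq0$ and suppose that $u=1$. Then there is an Azumaya algebra $\calA$ of degree three on $S$, of class $-c$, with the following description.
\begin{itemize}
\item[\rm a)] The linear form $\delta=\sum_\pi\sgn(\pi)X_\pi$ is non-zero. On the open set $\delta\prod_\pi X_\pi\neq0$, the algebra $\calA_{k_s}$ has a basis $b_{nm}$, for $m\in I_1$ and $n\in I_2$, such that $\sigma b_{nm}=b_{\sigma n,\sigma m}$ and
$$b_{nm}\,b_{n'm'}=\frac{\rho}{\delta}\,\Big(\sum_{\pi(m)=n'}\sgn(\pi)X_\pi\Big)\,b_{nm'}\,.$$
Here, $\rho=1$ if $m=m'$ or $n=n'$. Otherwise, $\rho=X_{\pi_1}/X_{\pi_2}$, where $\pi_1$ sends $(m,m')$ to $(n,n')$ and $\pi_2$ sends $(m,m')$ to $(n',n)$. Thus, on this open set, $\calA$ is $L_1\otimes_kL_2\otimes_k\calO_S$ with an explicit multiplication defined over $k$.
\item[\rm b)] Identify $I_1$ and $I_2$ with $\bbZ/3$. Write $X_j$ and $Y_j$ for the forms belonging to $i\mapsto i+j$ and $i\mapsto j-i$. Let $K$ be the field cut out by $\varepsilon_1$. Then the generic fibre of $\calA_K$ is the cyclic algebra $(L_1K/K,\Psi)$, for a suitable generator of the Galois group, where
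$$\Psi=3+\sum_j\Big(\frac{X_j}{X_{j-1}}+\frac{Y_j}{Y_{j+1}}\Big)+\sum_{i,j}\Big(\frac{X_i}{Y_j}+\frac{Y_j}{X_i}\Big)\,.$$
\end{itemize}
\end{theo}

\begin{proof}
\emph{First step.} A rigid system of line bundles.

Consider line bundles $\calM_m$ on $\oS$, for $m\in I_1\cup I_2$, such that $[\calM_m]-[\calM_{m'}]=m-m'$. For $m\in I_1$ and $n\in I_2$, choose a map $s_{nm}\colon\calM_m\to\calM_n$ whose divisor is the line $n-m$. Put $s_\pi=\bigotimes_ms_{\pi(m)m}$. Call this system \emph{normalized} if $s_\pi/s_{\pi'}=X_\pi/X_{\pi'}$ for all $\pi,\pi'$.

Normalized systems exist. Indeed, for any system, $\pi-\pi'\mapsto(X_\pi/X_{\pi'})(s_\pi/s_{\pi'})^{-1}$ is a homomorphism $\bbZ[\Pi]^0\to k_s^*$. As $u=1$, it is trivial on $\bbZ(\varepsilon)$. By (\ref{four}), it factors through a direct summand of the group $\bbZ[T_1]$. Extend it to $\bbZ[T_1]$ and multiply the $s_{nm}$ by its values.

Given two normalized systems, tensor one with a line bundle, so that the $\calM_m$ agree. The maps then differ by a matrix of non-zero scalars whose $2\times2$-minors vanish. Hence the two systems are isomorphic, and the isomorphism is unique up to one common scalar.

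\smallskip\noindent
\emph{Second step.} Descent.

Consequently, $\sEnd(\bigoplus_{m\in I_1}\calM_m)$ is independent of the normalized system, up to a canonical isomorphism. A Galois conjugate of a normalized system is normalized. So this algebra descends to an Azumaya algebra $\calA$ on $S$. For $\calM_m=\calO(m-m_0)$, the element $\mu$ of \ref{general} is $\frac13H-m_0$. Therefore $\calA$ has class $-c$. In particular, its generic fibre is a division algebra.

\smallskip\noindent
\emph{Third step.} The multiplication table.

Let $s=(s_{nm})\colon\bigoplus_{I_1}\calM_m\to\bigoplus_{I_2}\calM_n$. At the generic point, the endomorphisms $a$ with $s\circ a=0$ form a proper right ideal that is Galois invariant. It must vanish. Hence $\det s\neq0$. As $\det s/s_\pi=\delta/X_\pi$, we get $\delta\neq0$.

Put $b_{nm}=s^{-1}\circ s_{nm}$. These elements are canonical and form a basis on the open set in question. In local trivializations,
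$$b_{nm}b_{n'm'}=\frac{s_{nm}s_{n'm'}}{s_{nm'}s_{n'm}}\cdot s_{n'm}(s^{-1})_{mn'}\cdot b_{nm'}\,.$$
The first factor is $\rho$. Cramer's rule for the second gives a).

\smallskip\noindent
\emph{Fourth step.} The cyclic form.

The projections to the three summands $\calM_i$ span a copy of $L_1$ in $\calA$. Let $y$ be the rational endomorphism with the components $y_i=\sum_ns_{n,i+1}^{-1}s_{n,i}\colon\calM_i\to\calM_{i+1}$. Each $y_i$ is non-zero, as its three terms have their poles on different lines. Over $K$, the Galois group acts on $I_1$ by translations, so $y$ is defined over $K$. It permutes the projections cyclically. Hence the generic fibre of $\calA_K$ is cyclic, with parameter
$$y^3=\sum_{n_0,n_1,n_2}\ \prod_i\frac{s_{n_i,i}}{s_{n_i,i+1}}\,.$$
The three terms with $n_0=n_1=n_2$ are equal to $1$. For $n_i=i+j$ one finds $X_j/X_{j-1}$, and for $n_i=j-i$ one finds $Y_j/Y_{j+1}$. If $n_i=n_{i+1}=n$ and $n_{i+2}=n'\neq n$ then the term is $s_{n,i}s_{n',i+2}/(s_{n,i+2}s_{n',i})$. These 18 terms are the quotients $X_\pi/X_{\pi'}$ with $\sgn\pi\neq\sgn\pi'$, each occurring once. So $y^3=\Psi$.
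\end{proof}

\begin{remark}
Together with Lemma~\ref{normal}, and on passing to $\calA^{\rm op}$, this proves Theorem~\ref{main}.d). It covers every surface for which the Brauer-Manin obstruction has to be computed, and no curve of degree greater than one has to be found.

Let $v$ be a place of a global field $k$. The evaluation map on $S(k_v)$ is locally constant, so one may restrict to points $x$ in the open set of a). Substituting $x$ into the table gives the $k_v$-algebra $\calA(x)$. If, in addition, $\Psi(x)\neq0$ and $w$ is a place of $K$ above $v$ then
$$\inv_v\calA(x)=[K_w:k_v]\cdot\inv_w\big(L_1K/K,\Psi(x)\big)\in\tfrac13\bbZ/\bbZ\,.$$
Here we used that $[K_w:k_v]^2\equiv1\pmod3$.
\end{remark}

\paragraph{\em Examples.}

\begin{ttt}\label{diagonal}
Let $S$ be given by $x^3+\lambda_1y^3+\lambda_2z^3+\lambda_3w^3=0$, in characteristic different from three. The three ways to pair the variables give an invariant triplet. For the pairing $(xy)(zw)$, the nine lines are $x+r_1y=z+r_2w=0$, where $r_1^3=\lambda_1$ and $r_2^3=\lambda_3/\lambda_2$. One may take $u=(-\lambda_2)^{\pm1}$.

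The sets $I_1$ and $I_2$ index the two partitions of these lines into skew trios. These are given by the values of $r_1r_2$ and of $r_1/r_2$. By symmetry, the algebras $L_\nu$ are obtained by adjoining cube roots of
$$\lambda_1\lambda_2/\lambda_3\,,\qquad\lambda_1\lambda_3/\lambda_2\,,\qquad\lambda_2\lambda_3/\lambda_1\,.$$
If $\zeta_3\in k$ then $\chi_1\cup\chi_2=\pm(\lambda_1)\cup(\lambda_3/\lambda_2)$ and $\theta=\pm(\lambda_1)\cup(\lambda_2)\cup(\lambda_3)$. This agrees with \cite{Ue,GS}.
\end{ttt}

\begin{ex}[The surface of Cassels and Guy]
Let $X_j$ and $Y_j$ be the conjugates of
$$(1+\sqrt[3]4)(x+\sqrt[3]2\,w)\qquad\text{and}\qquad(3-\sqrt[3]{36})(z+\tfrac13\sqrt[3]{36}\,y)\,.$$
Then $X_0X_1X_2-Y_0Y_1Y_2=5x^3+12y^3+9z^3+10w^3$ is the form of \cite{CG}, and $u=1$. The three cubic fields are $\bbQ(\sqrt[3]3)$, $\bbQ(\sqrt[3]{18})$, and $\bbQ(\sqrt[3]{10})$. Substituting these six forms into Theorem~\ref{formula}.a) gives a generator of $\Br(S)/\Br(\bbQ)$ as an algebra of degree three, defined over $\bbQ$.
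\end{ex}

\begin{ex}[Index nine]\label{nine}
Let $k=\bbQ$ and $(\lambda_1,\lambda_2,\lambda_3)=(19,91,10374)$. The $L_\nu$ are the fields generated by cube roots of $6$, $2166$, and $49686$. So $\Br(S)/\Br(\bbQ)\cong\bbZ/3$. The defining form equals
$$(x^3+19y^3)+7\cdot13\,(z^3+114w^3)=(x^3+91z^3)+19\,(y^3+546w^3)\,.$$
The numbers $19$ and $114$ are non-cubes modulo $7$ and modulo $13$. The numbers $91$ and $546$ are non-cubes modulo $19$. Hence $S$ has no point over $\bbQ_7$, $\bbQ_{13}$, or $\bbQ_{19}$. On the other hand,
$$6\equiv-1\pmod7\,,\qquad2166\equiv8\pmod{13}\,,\qquad49686\equiv1\pmod{19}\,.$$
So each $L_\nu$ embeds into one of these three local fields, and $S(L_\nu)=\emptyset$ for all $\nu$. By Theorem~\ref{main}.c), every non-constant class has index divisible by nine, and nine is attained.

The primes $7$, $13$, and $19$ split in $\bbQ(\zeta_3)$. So the same holds over this field, which has cohomological dimension two. In particular, no generator is a single symbol of degree three.
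\end{ex}

\begin{ex}[No bound for $\theta\neq0$]\label{unbounded}
Let $n\geq1$, let $\zeta$ be a primitive $3^n$-th root of unity, and put $k=\bbQ(\zeta)(s,t)$ for indeterminates $s,t$. Consider
$$S\colon\ x^3+\zeta y^3+sz^3+tw^3=0\,.$$
We claim that $\Br(S)/\Br(k)\cong\bbZ/3$, but that the order of every non-constant class is divisible by $3^{n+1}$.

The $L_\nu$ are distinct fields, so $H^1(k,P)\cong\bbZ/3$. Taking residues at $t$ and at $s$ shows that $\theta=\pm(\zeta)\cup(s)\cup(t)\neq0$. Let $\varphi\in H^2(k,\bbZ)$ be the Kummer character of order $3^n$ attached to $t/s$. Under $\bbZ\to\mu_3$, $1\mapsto\zeta^{3^{n-1}}$, it maps to the Brauer class $(\varphi,\zeta^{3^{n-1}})=(3^{n-1}\varphi,\zeta)$. By \ref{diagonal}, this is $\pm\chi_1\cup\chi_2$. Thus $\beta(\chi_1\cup\chi_2)=0$, so $\theta$ dies in $H^3(k,k_s^*)$ and $c$ lifts.

Suppose that some lift has an order not divisible by $3^{n+1}$. Its $3$-primary part $\alpha$ is a lift with $3^n\alpha=0$. As $P^\Gamma=\bbZ H$, the group $\Br(k)$ injects into $\Br(S)$, and $3\alpha\in\Br(k)$ is killed by $3^{n-1}$. By the Merkurjev-Suslin theorem \cite{MS}, $3\alpha$ is a sum of symbols of degree $3^{n-1}$. Each of them is three times a symbol of degree $3^n$. So $\alpha$ can be altered by a constant to have order three. This contradicts $\theta\neq0$.
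\end{ex}

\section{Del Pezzo surfaces of degrees one and two}

\begin{ttt}
The possible groups $H^1(k,P)$ in these degrees are listed in \cite{Co}. A criterion for the existence of a class of order five was given by Carter \cite{Ca}. Here, we construct algebras of the least possible degree.
\end{ttt}

\begin{theo}
Let $S$ be a del Pezzo surface of degree one or two over any field and let $p$ be an odd prime. Then every $c\in H^1(k,P)$ of order $p$ is represented by an Azumaya algebra of degree $p$ on $S$.
\end{theo}

\begin{proof}
Represent $c$ by a vertex $v$, as in Lemma~\ref{vertex}. Its mark $n$ is divisible by $p$. The extended diagram of $E_7$ is a chain with marks $1,2,3,4,3,2,1$, together with a side node of mark $2$. That of $E_8$ is a chain with marks $1,2,3,4,5,6,4,2$, together with a side node of mark $3$.

\smallskip\noindent
\emph{First step.} The vertex does not belong to the side node of $E_8$.

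Then its node is the $n$-th one of the chain, counted from an end of mark $1$. In an alcove with vertex $v$, let $v_1\in Q^*$ be the vertex belonging to this end. The stabilizer of $v$ in $Q\rtimes W$ is generated by the reflections of the nodes other than that of $v$. All of these fix $v_1$, except for the reflection of the end node. The first $n-1$ nodes give a direct factor $S_n$. So the orbit $I$ of $v_1$ under this stabilizer has $[S_n:S_{n-1}]=n$ elements.

The maps $y\mapsto\sigma y-(\sigma v-v)$ make $I$ into a $\Gamma$-set. Differences of elements of $I$ lie in $Q$, which defines an equivariant map $\iota\colon\bbZ[I]^0\to P$. As $v_1$ lifts to $P$, we have $\iota\gamma=-c$. Since $2e=0$, Lemma~\ref{exist} applies to $-(p+1)\iota$ and $B=0$. It gives a lift of $c$ that is split by an \'etale algebra of degree $n$. Its index divides $n$. As $p^2\nmid n$, its $p$-primary part is a lift of index $p$.

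\smallskip\noindent
\emph{Second step.} A bundle of rank three.

In the remaining case, $H^2=1$, $p=3$, and $v$ is of type $A_8$. Put $D=H-h$ and $\mu=\frac13D$. The roots having an integral product with $\mu$ are the $a_i-a_j$ and the $\pm(H-a_i)$. They form a system of type $A_8$. So $\bar\mu$ is a vertex belonging to the same node as $v$. After changing the basis by an element of $W$, the cocycle $\sigma\mapsto\sigma\mu-\mu$ has values in $Q$ and represents $c$.

We have $D\cdot H=-2$ and $D^2=-4$, whence $\chi(D)=-2$ and $\chi(-D)=0$. Neither $D$ nor $K_S-D=h-2H$ is effective, so $h^1(D)=2$. Let
$$0\to\calO(D)\to\calE\to\calO^2\to0$$
be the universal extension on $\oS$. Then $H^0(\calE)=0$ and $\chi(\calE,\calE)=5+2\chi(D)+2\chi(-D)=1$.

\smallskip\noindent
\emph{Third step.} Stability.

We show that $\calE$, which has slope $-\frac23$, is geometrically stable with respect to $H$. A line bundle of degree $\geq0$ contained in $\calE$ maps non-trivially to $\calO^2$. So it is trivial, contradicting $H^0(\calE)=0$.

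A destabilizing subsheaf of rank two gives a non-zero map from $\calE$ to a line bundle $\calN$ of degree $\leq-1$. This map is non-zero on $\calO(D)$. Hence $\calN=\calO(D+Z)$ with $Z\geq0$ and $Z\cdot H\leq1$. As the extension is universal, $H^1(\calO(D))\to H^1(\calN)$ is zero. Thus $Z\neq0$ and $h^0(\calN|_Z)\geq2$. But $Z$ is integral, and is either an exceptional curve or a member of $|H|$. The degree of $\calN|_Z$ is $-h\cdot Z\leq0$ or $-1$, respectively. This is a contradiction.

\smallskip\noindent
\emph{Fourth step.} Descent.

For $\sigma\in\Gamma$, the bundle $\calE'=\sigma\calE\otimes\calO(\mu-\sigma\mu)$ is stable and has the same rank and determinant as $\calE$. Since $\chi(\calE',\calE')=1$, the second Chern classes have the same degree. So $\chi(\calE,\calE')=1$. By Serre duality and stability, $\Ext^2(\calE,\calE')=0$. Hence there is a non-zero map $\calE\to\calE'$, and it is an isomorphism.

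Thus the algebra $\sEnd(\calE)$ is isomorphic to each of its conjugates. It has no non-trivial automorphism, because $\calE$ is simple and $P$ is torsion-free. It therefore descends to an Azumaya algebra of degree three on $S$. By \ref{general}, its class is $c$.
\end{proof}

\end{document}
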